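\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{FBL^{(p)}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Norm-attaining operators and their lattice extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An operator $T$ from a Banach space $E$ into a Banach lattice $X$ extends, with the same norm, to a lattice homomorphism $\hat T$ on the free Banach lattice $FBL[E]$. We determine the lattices $X$ for which norm-attainment always passes from $\hat T$ to $T$: they are those whose unit ball is stable under the median $(x\wedge y)\vee(y\wedge z)\vee(z\wedge x)$. For every other $X$, every nonreflexive $E$ has an equivalent norm for which this fails for an operator of rank three. We also solve the problem for free $p$-convex Banach lattices, $1<p<\infty$, where exactly one further obstruction appears. The case $X=\R$ was conjectured by Dantas, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca and was recently proved by Ma, together with the case of AM-spaces. Finally, we show that norm-attainment passes from $\hat T$ to $T$ for all targets and all equivalent dual norms on $F^*$ if and only if $F$ does not contain $\ell_1$.
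\end{abstract}

\maketitle

\section{Introduction}

By the theorem of James \cite{J}, the reflexivity of a Banach space $E$ can be read off from which of its functionals attain their norms. The free Banach lattice $FBL[E]$ of Avil\'es, Rodr\'iguez and Tradacete \cite{ART} turns linear problems of this kind into lattice problems. Each operator $T$ from $E$ into a Banach lattice $X$ has a unique extension to a lattice homomorphism $\hat T\colon FBL[E]\to X$, and $\|\hat T\|=\|T\|$. If $T$ attains its norm, then so does $\hat T$. The unit ball of $FBL[E]$ is, however, much larger than that of $E$, so $\hat T$ might attain its norm although $T$ does not. In this paper we find all the lattices $X$ for which this can happen.

\bigskip

The case $X=\R$ was first studied by Dantas, Mart\'inez-Cervantes, Rodr\'iguez Abell\'an and Rueda Zoca \cite{DMRR}. Their main result \cite[Theorem 5.1]{DMRR} gives a functional whose extension does not attain its norm whenever $E$ contains a $1$-complemented copy of an infinite-dimensional $\ell_1(A)$ or of an isometric predual of it. They conjectured that a functional attains its norm if and only if its extension does \cite[Conjecture 5.5]{DMRR}. The question was raised again in \cite[Question 6.3]{BGHMT} for the free $p$-convex Banach lattices $\F[E]$. The value $p=\infty$ has to be excluded, since real lattice homomorphisms on AM-spaces always attain their norms \cite[Section 4]{BGHMT}.

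Ma has recently proved the conjecture for all $1\le p<\infty$, and has deduced the same equivalence for operators with values in an AM-space \cite[Theorem 5.1 and Corollary 5.3]{Ma}. The same paper contains an exact test for operators from $L_1(\mu)$ into $\ell_p^m$ \cite[Proposition 5.4]{Ma}. This test yields counterexamples with values in $\ell_p^2$ when $p>1$, and none when $p=1$. As far as we know, AM-spaces are the largest class of targets for which the equivalence was known.

Our main result, Theorem \ref{Main}, gives the optimal class for every $1\le p<\infty$. For $p=1$ it says that norm-attainment passes from $\hat T$ to $T$, for every equivalent norm on $E$ and every $T\colon E\to X$, if and only if $E$ is reflexive or
\[
\|a+b+c\|=\max\{\|a+b\|,\|b+c\|,\|a+c\|\}
\]
for all pairwise disjoint $a,b,c\in X_+$. This identity holds in AM-spaces, but also in $C(K,Y)$ for every two-dimensional lattice $Y$. For $p>1$ one must require in addition that no two-dimensional sublattice of $X$ has an arc of $\ell_p^2$ in its unit sphere.

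\bigskip

The paper is arranged as follows. Section \ref{SecBack} fixes the notation and recalls the results that we quote. In Section \ref{SecStructure} we study the lattices which satisfy the identity above. We show that they are the lattices whose unit ball is stable under medians, and also those whose norm is computed by pairs of real lattice homomorphisms.

Section \ref{SecPos} contains the positive results. They rest on a lemma which replaces the Pietsch majorant of an element of $\F[E]$, a priori built on $E^{**}$, by vectors of $E$. We apply it first to special targets and arbitrary domains, and then to special domains and arbitrary targets.

In Section \ref{SecNeg} we construct the counterexamples and prove the main theorem. We also prove a second dichotomy, Theorem \ref{MainDual}: if only dual norms on $F^*$ are allowed, then the role of reflexivity is taken by the absence of copies of $\ell_1$ in $F$.

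\section{Background and Notation}\label{SecBack}

All spaces are real and all operators are linear and bounded. We write $B_E$ and $S_E$ for the closed unit ball and the unit sphere of $E$, and we regard $E$ as a subspace of $E^{**}$. An operator $T$ on $E$ \emph{attains its norm} if $\|Tx\|=\|T\|$ for some $x\in B_E$. For a Banach lattice $X$, we denote by $X_+$ its positive cone and by $\Hom(X,\R)$ the set of its real lattice homomorphisms. Our references for Banach lattices are \cite{LT,Meyer}.

Throughout, $1\le p<\infty$ and $p'$ is the conjugate exponent. We call $X$ \emph{$p$-convex} if it is $p$-convex with constant one, that is,
\[
\Big\|\Big(\sum_{i=1}^n|u_i|^p\Big)^{1/p}\Big\|\le\Big(\sum_{i=1}^n\|u_i\|^p\Big)^{1/p}\qquad(u_1,\dots,u_n\in X).
\]
Every Banach lattice is $1$-convex, and $r$-convexity implies $p$-convexity when $r>p$.

For $x\in E$ let $\delta_x(x^*)=x^*(x)$. The \emph{free $p$-convex Banach lattice} $\F[E]$ is the closure of the vector lattice generated by the functions $\delta_x\colon E^*\to\R$ in the space of positively homogeneous functions for which the norm
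\begin{equation}\label{norm}
\|f\|=\sup\Big\{\Big(\sum_{k=1}^n|f(x_k^*)|^p\Big)^{1/p}:\ n\ge1,\ \sup_{x\in B_E}\sum_{k=1}^n|x_k^*(x)|^p\le1\Big\}
\end{equation}
is finite. The order is pointwise, and $|f(x^*)|\le\|f\|\|x^*\|$. This lattice is $p$-convex. If $X$ is $p$-convex, then every operator $T\colon E\to X$ has a unique extension to a lattice homomorphism $\hat T\colon\F[E]\to X$ with $\hat T\delta_x=Tx$, and $\|\hat T\|=\|T\|$. See \cite{ART} for $FBL[E]=FBL^{(1)}[E]$ and \cite{JLTTT} for general $p$. By uniqueness,
\begin{equation}\label{eval}
\varphi(\hat Tf)=f(T^*\varphi)\qquad(\varphi\in\Hom(X,\R)).
\end{equation}
Similarly, an operator $S\colon G\to E$ induces the lattice homomorphism $\bar S\colon\F[G]\to\F[E]$, $\bar Sf=f\circ S^*$, and
\begin{equation}\label{functor}
\|\bar S\|=\|S\|,\qquad \widehat{TS}=\hat T\bar S.
\end{equation}

\begin{defn}
Let $E$ be a Banach space and $X$ a $p$-convex Banach lattice. The pair $(E,X)$ has \emph{property $(D_p)$} if an operator $T\colon E\to X$ attains its norm whenever $\hat T\colon\F[E]\to X$ attains its norm.
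\end{defn}

We need the following version of the Pietsch domination theorem.

\begin{lem}[{\cite[Proposition 7.7]{JLTTT}; see also \cite[Lemma 5.2]{Ma}}]\label{Pietsch}
If $f\in\F[E]$ and $\|f\|\le1$, then there is a regular Borel probability $\mu$ on $\Omega=(B_{E^{**}},w^*)$ such that
\begin{equation}\label{dom}
|f(x^*)|^p\le\int_\Omega|z(x^*)|^p\,d\mu(z)\qquad(x^*\in E^*).
\end{equation}
\end{lem}

Conversely, \eqref{dom} implies $\|f\|\le1$. Indeed, by Goldstine's theorem, the constraint in \eqref{norm} remains valid with $B_{E^{**}}$ in place of $B_E$. The last result that we recall is due to Haydon.

\begin{thm}[\cite{Haydon}]\label{Haydon}
Let $F$ be a Banach space containing no isomorphic copy of $\ell_1$, and let $\nu$ be a regular Borel probability on $(B_{F^*},w^*)$ with barycenter $b\in F^*$. Then every $y\in F^{**}$ is $\nu$-measurable and $y(b)=\int y\,d\nu$.
\end{thm}

\section{The structure of median-stable Banach lattices}\label{SecStructure}

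The \emph{median} of three elements of a lattice is
\[
\med(x,y,z)=(x\wedge y)\vee(y\wedge z)\vee(z\wedge x).
\]
It lies between $x\wedge y$ and $x\vee y$, and for real numbers it is the middle one of the three.

\begin{defn}
A Banach lattice $X$ is \emph{median-stable} if $\med(x,y,z)\in B_X$ for all $x,y,z\in B_X$.
\end{defn}

The next theorem is the analogue, with pairs of homomorphisms, of Kakutani's representation of AM-spaces. The principle that stability under a majority operation means being determined by pairs of coordinates is familiar from the Baker--Pixley theorem \cite{BP}.

\begin{thm}\label{Structure}
For a Banach lattice $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is median-stable.
\item[(ii)] $\|a_1+a_2+a_3\|=\max_{j\ne k}\|a_j+a_k\|$ for all pairwise disjoint $a_1,a_2,a_3\in X_+$.
\item[(iii)] For every $x\in X_+$ there are $\varphi_1,\varphi_2\in\Hom(X,\R)$ such that $\|\varphi_1+\varphi_2\|\le1$ and $\varphi_1(x)+\varphi_2(x)=\|x\|$.
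\item[(iv)] $X$ is lattice isometric to a sublattice of an $\ell_\infty$-sum of copies of $\ell_1^2$.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) holds because $a_1+a_2+a_3$ is the median of the three sums $a_j+a_k$.

(iii)$\Rightarrow$(iv). Use the maps $u\mapsto(\varphi_1(u),\varphi_2(u))\in\ell_1^2$, one for each $x\in X_+$, as coordinates.

(iv)$\Rightarrow$(i). It suffices to consider $\ell_1^2$. In each coordinate, at least two of three given vectors dominate their median in modulus. Hence one of them does so in both coordinates.

(ii)$\Rightarrow$(iii). Assume $\|x\|=1$. By the Kakutani--Krein theorem, we may identify the ideal generated by $x$ with a space $C(K)$, so that $x=\mathbf 1$. We keep the norm $\|\cdot\|$ of $X$ on it. Let $\mathcal M$ be the $w^*$-compact set of regular probabilities $\nu$ on $K$ such that $\int|g|\,d\nu\le\|g\|$ for all $g\in C(K)$. Call a closed set \emph{norming} if it carries a member of $\mathcal M$.

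\medskip\noindent
\textbf{Step 1}: If a nonempty closed set $H$ is not norming, then there is $g\ge0$ with $g\ge1$ on $H$ and $\|g\|<1$.

\medskip
Otherwise the sublinear functional $\rho(g)=\inf\{\|h\|:h\ge0,\ h\ge g\text{ on }H\}$ satisfies $\rho(\mathbf 1)=1$. The Hahn--Banach theorem gives a linear $\nu\le\rho$ with $\nu(\mathbf 1)=1$. Since $\nu(g)\le0$ whenever $g\le0$ on $H$, the functional $\nu$ is a probability carried by $H$. Also $\nu(|g|)\le\rho(|g|)\le\|g\|$, so $H$ is norming.

\medskip\noindent
\textbf{Step 2}: Some norming set has at most two points.

\medskip
By Step 1, $K$ is norming. By the compactness of $\mathcal M$, the intersection of a chain of norming sets is norming. So there is a minimal norming set $H$; let it carry $\nu\in\mathcal M$. Suppose that $H$ has three distinct points, and take pairwise disjoint open neighborhoods $V_1,V_2,V_3$ of them. Step 1 gives $r<1$ and $g_i\ge0$ with $g_i\ge1$ on $H\setminus V_i$ and $\|g_i\|\le r$. By regularity, there are compact sets
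\[
K_1\subseteq H\cap V_1,\qquad K_2\subseteq H\cap V_2,\qquad K_3\subseteq H\setminus(V_1\cup V_2)
\]
with $\nu(K_1\cup K_2\cup K_3)>r$. Choose pairwise disjoint $h_i\in C(K)$ with $0\le h_i\le1$ and $h_i=1$ on $K_i$. For $\{i,j,k\}=\{1,2,3\}$ put $a_i=h_i\cdot(g_j\wedge g_k)$. These functions are pairwise disjoint and $a_j+a_k\le g_i$, so $\|a_j+a_k\|\le r$. On the other hand $a_i\ge1$ on $K_i$, so $\|a_1+a_2+a_3\|>r$. This contradicts (ii).

\medskip\noindent
\textbf{Step 3}: Construction of $\varphi_1$ and $\varphi_2$.

\medskip
By Step 2, $\mathcal M$ contains a measure with masses $\lambda_1,\lambda_2\ge0$, $\lambda_1+\lambda_2=1$, at points $t_1,t_2\in K$. For $u\in X_+$ define
\[
\varphi_i(u)=\sup_n\lambda_i\,(u\wedge nx)(t_i).
\]
Then $\varphi_1(u)+\varphi_2(u)\le\|u\|$, with equality for $u=x$. Each $\varphi_i$ is positively homogeneous and preserves finite infima. It is additive because
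\[
(u+v)\wedge nx\le u\wedge nx+v\wedge nx\le(u+v)\wedge 2nx.
\]
Hence $\varphi_1,\varphi_2$ extend to the required lattice homomorphisms.
\end{proof}

For $p>1$ we need one more notion.

\begin{defn}
A Banach lattice $X$ \emph{contains an $\ell_p$-arc} if there are disjoint $a,b\in X_+$ and a nonempty open set $O\subseteq(0,\infty)^2$ such that
\[
\|sa+tb\|^p=s^p+t^p\qquad((s,t)\in O).
\]
\end{defn}

\begin{example}\label{Examples}
(a) Lattices of dimension at most two satisfy (ii) of Theorem \ref{Structure}, and median-stability passes to $\ell_\infty$-sums and closed sublattices. So AM-spaces, and the spaces $C(K,Y)$ with $\dim Y=2$, are median-stable.

(b) If the norm of $X$ is \emph{strictly monotone}, that is, $0\le u<v$ implies $\|u\|<\|v\|$, and $\dim X\ge3$, then (ii) fails.

(c) If $X$ is $r$-convex for some $r>p$, then it contains no $\ell_p$-arc. Indeed, for disjoint $a,b\in X_+$ the function $\|s^{1/r}a+t^{1/r}b\|^r$ is convex on $(0,\infty)^2$, whereas $(s^{p/r}+t^{p/r})^{r/p}$ is not convex on any open disc.
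\end{example}

Arcs will first appear in two-dimensional quotients of $X$, and we have to lift them to $X$. The following lemma is a counterpart, for two homomorphisms, of the norm-attainment theorem for AM-spaces in \cite[Section 4]{BGHMT}. Given $\psi_1,\psi_2\in\Hom(X,\R)$, write
\[
W(\psi_1,\psi_2)=\overline{\{(\psi_1(u),\psi_2(u)):u\in B_X\cap X_+\}}\subseteq\R^2.
\]

\begin{lem}\label{Lift}
Let $X$ be median-stable and $(s,t)\in W(\psi_1,\psi_2)$, with $s<\|\psi_1\|$ and $t<\|\psi_2\|$. Then there is $u\in B_X\cap X_+$ with $\psi_1(u)\ge s$ and $\psi_2(u)\ge t$.
\end{lem}

\begin{proof}
Choose $\eta>0$ and $g_1,g_2\in B_X\cap X_+$ with $\psi_1(g_1)\ge s+\eta$ and $\psi_2(g_2)\ge t+\eta$. Call $u\in B_X\cap X_+$ \emph{$\varepsilon$-good} if $\psi_1(u)\ge s-\varepsilon$ and $\psi_2(u)\ge t-\varepsilon$. Such elements exist for every $\varepsilon>0$.

Let $u$ be $\varepsilon$-good, where $\varepsilon\le\eta$. Put $\theta=\varepsilon/\eta$ and $v_i=(1-\theta)u+\theta g_i$. Then $\psi_1(v_1)\ge s$ and $\psi_2(v_2)\ge t$. Take any $\varepsilon/2$-good $v$ and set $u'=\med(v_1,v_2,v)\in B_X\cap X_+$. Since $\psi_1$ and $\psi_2$ preserve medians, $u'$ is $\varepsilon/2$-good. Moreover $|u'-u|\le|v_1-u|\vee|v_2-u|$, so $\|u'-u\|\le4\varepsilon/\eta$. Iteration gives a Cauchy sequence of $2^{-n}\eta$-good elements, whose limit is as required.
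\end{proof}

\begin{prop}\label{Arc}
Let $X$ be $p$-convex and median-stable. Let $\psi_1,\psi_2\in\Hom(X,\R)$ satisfy $\psi_1(u)^p+\psi_2(u)^p\le\|u\|^p$ for $u\in X_+$. If $W(\psi_1,\psi_2)$ contains a nondegenerate arc of the curve $\{s,t>0:s^p+t^p=1\}$, then $X$ contains an $\ell_p$-arc.
\end{prop}

\begin{proof}
Take two distinct points $(s_1,t_1)$, $(s_2,t_2)$ of the arc which are not endpoints. Then $s_j<\|\psi_1\|$ and $t_j<\|\psi_2\|$. By Lemma \ref{Lift} there are $u_j\in B_X\cap X_+$ with $\psi_1(u_j)\ge s_j$ and $\psi_2(u_j)\ge t_j$. Since $W(\psi_1,\psi_2)$ does not lie on a line through the origin, $\psi_1$ and $\psi_2$ are linearly independent. Choose $w$ with $\psi_1(w)=1$ and $\psi_2(w)=-1$, and put
\[
a=w^+\wedge\frac{u_1}{s_1}\wedge\frac{u_2}{s_2},\qquad b=w^-\wedge\frac{u_1}{t_1}\wedge\frac{u_2}{t_2}.
\]
These elements are disjoint, $\psi_1(a)=\psi_2(b)=1$ and $\psi_1(b)=\psi_2(a)=0$. Thus $\|sa+tb\|^p\ge s^p+t^p$ for all $s,t\ge0$. Also $s_ja+t_jb\le u_j$. If $(s,t)$ lies on the arc between the two chosen points, then $(s^p,t^p)=\theta(s_1^p,t_1^p)+(1-\theta)(s_2^p,t_2^p)$ for some $\theta\in[0,1]$. By disjointness,
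\[
sa+tb=\big(\theta(s_1a+t_1b)^p+(1-\theta)(s_2a+t_2b)^p\big)^{1/p},
\]
which has norm at most one by $p$-convexity. So $\|sa+tb\|^p=s^p+t^p$ on the cone over this subarc.
\end{proof}

\section{Pairs for which norm-attainment passes to the operator}\label{SecPos}

Let $f\in\F[E]$ with $\|f\|\le1$, and let $\mu$ be given by Lemma \ref{Pietsch}. We associate with $\mu$ the contraction
\[
U\colon L_1(\mu)\to E^{**},\qquad (Us)(x^*)=\int_\Omega s(z)\,z(x^*)\,d\mu(z).
\]
The main point of Ma's proof of the scalar theorem is that a certain vector $Us$ belongs to $E$ when $|f(x^*)|=\|x^*\|=1$. It is obtained by differentiating the right-hand side of \eqref{dom} at $x^*$. We need such a vector for every $x^*$, including points where no derivative exists, and we find it by a minimax argument.

\begin{lem}\label{Key}
For every $x^*\in E^*$ there is $s\in L_{p'}(\mu)$ with $\|s\|_{p'}\le1$ such that $Us\in E$ and $x^*(Us)\ge|f(x^*)|$.
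\end{lem}

\begin{proof}
Since $p'>1$, the unit ball $B$ of $L_{p'}(\mu)$ is a weakly compact convex subset of $L_1(\mu)$. By \eqref{dom} and duality, $|f(y^*)|\le\max_{s\in B}(Us)(y^*)$ for all $y^*\in E^*$.

Fix $n\ge1$. Choose a finite-dimensional $G\subseteq E$ and an element $f_n$ of the vector lattice generated by $\{\delta_x:x\in G\}$ with $(2\|x^*\|+n)\|f-f_n\|\le1/n$. If $h\in nB_{G^\perp}$, then $f_n(x^*+h)=f_n(x^*)$, and so $|f(x^*+h)-f(x^*)|\le1/n$. Therefore
\[
\inf_{h\in nB_{G^\perp}}\ \max_{s\in B}\,(Us)(x^*+h)\ge|f(x^*)|-\frac1n .
\]
The function $(Us)(x^*+h)$ is affine in each variable and weakly continuous in $s$. By the minimax theorem \cite{Fan}, a single $s\in B$ satisfies $(Us)(x^*+h)\ge|f(x^*)|-1/n$ for all $h\in nB_{G^\perp}$. The norm of the restriction of $Us$ to $G^\perp$ is $\dist(Us,G)\ge\dist(Us,E)$. Hence the set
\[
C_n=\Big\{s\in B:\ (Us)(x^*)-n\dist(Us,E)\ge|f(x^*)|-\frac1n\Big\}
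\]
is nonempty. The sets $C_n$ are convex, closed in $L_1(\mu)$, and decreasing. By weak compactness they have a common point $s$. It satisfies $\dist(Us,E)=0$ and $(Us)(x^*)\ge|f(x^*)|$.
\end{proof}

\begin{thm}\label{Targets}
Let $X$ be a $p$-convex median-stable Banach lattice. If $p>1$, assume also that $X$ contains no $\ell_p$-arc. Then $(E,X)$ has property $(D_p)$ for every Banach space $E$.
\end{thm}

\begin{proof}
Suppose that $\|T\|=\|f\|=\|\hat Tf\|=1$. Replacing $f$ by $|f|$, we may assume $f\ge0$. Let $\mu$ and $U$ be as above. Apply Theorem \ref{Structure}(iii) to $\hat Tf$, and put $x_i^*=T^*\varphi_i$ and $\alpha_i=f(x_i^*)$. By \eqref{eval}, $\alpha_1+\alpha_2=1$. We may assume $\alpha_1,\alpha_2>0$: if, say, $\alpha_2=0$, replace both homomorphisms by $\varphi_1/2$. Note that
\begin{equation}\label{two}
|\varphi_1(u)|+|\varphi_2(u)|=(\varphi_1+\varphi_2)(|u|)\le\|u\|\qquad(u\in X).
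\end{equation}

\medskip\noindent
\textbf{Step 1}: If $p>1$, then $|z(x_i^*)|=\alpha_i$ for $\mu$-almost every $z$ and $i=1,2$.

\medskip
Let $D$ be the closure of $\{(|\varphi_1(u)|^p,|\varphi_2(u)|^p):u\in B_X\}$. This compact set is convex, because $(\theta|u|^p+(1-\theta)|v|^p)^{1/p}\in B_X$ for $u,v\in B_X$ and $\theta\in[0,1]$. By \eqref{two}, the function $\Theta(r)=r_1^{1/p}+r_2^{1/p}$ is at most one on $D$. By Goldstine's theorem, $r(z)=(|z(x_1^*)|^p,|z(x_2^*)|^p)$ belongs to $D$ for every $z\in\Omega$. So does its mean $\bar r$. By \eqref{dom} we have $\bar r_i\ge\alpha_i^p$, and $\Theta(\bar r)\le1$ forces $\bar r=(\alpha_1^p,\alpha_2^p)$.

Suppose that $r(z)$ is not almost everywhere constant. Averaging over a suitable Borel set and over its complement, we find a nondegenerate segment $I\subseteq D$ having $\bar r$ as an inner point. The function $\Theta$ attains its maximum over the convex set $D$ at $\bar r$, and it is differentiable there. Consequently
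\[
\alpha_1^{1-p}r_1+\alpha_2^{1-p}r_2\le1\qquad(r\in D),
\]
with equality at $\bar r$ and therefore on all of $I$. The homomorphisms $\psi_i=\alpha_i^{(1-p)/p}\varphi_i$ now satisfy the hypotheses of Proposition \ref{Arc}. So $X$ contains an $\ell_p$-arc, a contradiction.

\medskip\noindent
\textbf{Step 2}: There are $s_1,s_2$ with $|s_i|\le1$ almost everywhere, $Us_i\in E$ and $x_i^*(Us_i)\ge\alpha_i$.

\medskip
Take $s_i$ from Lemma \ref{Key} applied to $x_i^*$. If $p=1$, there is nothing more to prove. If $p>1$, Step 1 gives
\[
\alpha_i\le\int_\Omega s_i(z)z(x_i^*)\,d\mu(z)\le\alpha_i\|s_i\|_1\le\alpha_i\|s_i\|_{p'}\le\alpha_i .
\]
Thus $\|s_i\|_1=\|s_i\|_{p'}=1$, which implies $|s_i|=1$ almost everywhere.

\medskip\noindent
\textbf{Step 3}: $T$ attains its norm.

\medskip
Put $u_\pm=\frac12(Us_1\pm Us_2)\in E$. By \eqref{two} and Step 2,
\begin{align*}
1&\le x_1^*(Us_1)+x_2^*(Us_2)=(x_1^*+x_2^*)(u_+)+(x_1^*-x_2^*)(u_-)\\
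&\le\|Tu_+\|+\|Tu_-\|\le\|u_+\|+\|u_-\|\\
&\le\int_\Omega\frac{|s_1+s_2|+|s_1-s_2|}{2}\,d\mu=\int_\Omega|s_1|\vee|s_2|\,d\mu\le1 .
\end{align*}
Hence $\|Tu_\pm\|=\|u_\pm\|$, and at least one of these two vectors is nonzero.
\end{proof}

We now allow arbitrary targets and put the hypothesis on the domain. Reflexive spaces satisfy both of the conditions below.

\begin{thm}\label{Domains}
The pair $(E,X)$ has property $(D_p)$ for every $p$-convex Banach lattice $X$ in each of the following cases:
\begin{enumerate}
\item[(a)] $E=F^*$ isometrically, where $F$ contains no isomorphic copy of $\ell_1$;
\item[(b)] $E$ has the Radon--Nikod\'ym property and is $1$-complemented in $E^{**}$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose that $\|T\|=\|f\|=\|\hat Tf\|=1$, and let $\mu$ and $U$ be as above. We pass to the completion of $\mu$.

\medskip\noindent
\textbf{Claim}: There are a projection $P$ from $E^{**}$ onto $E$ and a map $g\colon\Omega\to B_E$ such that each $x^*\circ g$ is measurable and
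\[
x^*(PUs)=\int_\Omega s\cdot(x^*\circ g)\,d\mu\qquad(x^*\in E^*,\ s\in L_1(\mu)).
\]

In case (b), let $P$ be a norm-one projection. The contraction $PU$ is represented by a Bochner measurable $g$ with values in $B_E$ \cite[Section III.1]{DU}. In case (a), let $P\colon F^{***}\to F^*$ be the restriction map, which is $w^*$-$w^*$ continuous, and put $g=P|_\Omega$. If $s$ is a probability density, then the image of $s\,d\mu$ under $g$ is a regular probability on $(B_{F^*},w^*)$ with barycenter $PUs$. Theorem \ref{Haydon} gives the measurability (take $s=1$) and the formula for such $s$. The general case follows by linearity.

\medskip
If $s$ is given by Lemma \ref{Key}, then $Us=PUs$. So the Claim and H\"older's inequality yield
\begin{equation}\label{inside}
|f(x^*)|^p\le\int_\Omega|x^*\circ g|^p\,d\mu\qquad(x^*\in E^*).
\end{equation}
By \eqref{functor}, $\hat T=\widehat{\mathrm{id}_X}\,\bar T$. Hence $f\circ T^*$ has norm at least one in $\F[X]$. By \eqref{norm}, for every $n$ there is a finite family $(\varphi_{n,k})_k$ in $X^*$ such that
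\[
\sum_k|\varphi_{n,k}(u)|^p\le\|u\|^p\quad(u\in X),\qquad\sum_k|f(T^*\varphi_{n,k})|^p\ge1-\frac1n .
\]
The function $h(z)=\sup_n\sum_k|\varphi_{n,k}(Tg(z))|^p$ is measurable, and $h(z)\le\|Tg(z)\|^p\le1$. By \eqref{inside}, $\int h\,d\mu\ge1$. Thus $\|Tg(z)\|=1$ for almost every $z$, and $T$ attains its norm.
\end{proof}

\begin{rem}\label{FinDim}
If $E$ is the range of a norm-one projection $P$ on $E^{**}$, then $(E,X)$ has property $(D_1)$ whenever $\dim X=m<\infty$. Indeed, let $f\ge0$ and $\|T\|=\|f\|=\|\hat Tf\|=1$. A positive norming functional of $\hat Tf$ is a sum of $m$ lattice homomorphisms $\varphi_i$. Take $s_i$ from Lemma \ref{Key} for $x_i^*=T^*\varphi_i$. For $\varepsilon\in\{-1,1\}^m$ put $\lambda_\varepsilon=\prod_i\frac12(1+\varepsilon_is_i)\ge0$ and $u_\varepsilon=PU\lambda_\varepsilon$. Then $\sum_\varepsilon\lambda_\varepsilon=1$ and $Us_i=\sum_\varepsilon\varepsilon_iu_\varepsilon$. So
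\[
1\le\sum_ix_i^*(Us_i)\le\sum_\varepsilon\|Tu_\varepsilon\|\le\sum_\varepsilon\|u_\varepsilon\|\le1,
\]
and $T$ attains its norm.
\end{rem}

\section{Operators which attain their norms only after extension}\label{SecNeg}

In this section we show that the hypotheses of Theorems \ref{Targets} and \ref{Domains}(a) are the right ones. We begin with the main theorem of the paper.

\begin{thm}\label{Main}
Let $1\le p<\infty$, let $E$ be a Banach space, and let $X$ be a $p$-convex Banach lattice. The following are equivalent.
\begin{enumerate}
\item The pair $(E,X)$ has property $(D_p)$ for every equivalent norm on $E$.
\item Either $E$ is reflexive, or $X$ is median-stable and, in case $p>1$, contains no $\ell_p$-arc.
\end{enumerate}
If these conditions fail, then, for some equivalent norm on $E$, there is an operator $T\colon E\to X$ of rank at most three which does not attain its norm, while $\hat T$ attains its norm at an element of the form $|\delta_{x_1}|\vee|\delta_{x_2}|\vee|\delta_{x_3}|$.
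\end{thm}

For dual norms the dividing line is different.

\begin{thm}\label{MainDual}
Let $1\le p<\infty$ and let $F$ be a Banach space. The following are equivalent.
\begin{enumerate}
\item $F$ contains no isomorphic copy of $\ell_1$.
\item For every equivalent norm on $F$ and every $p$-convex Banach lattice $X$, the pair $(F^*,X)$ has property $(D_p)$.
\item For every equivalent norm on $F$, the pair $(F^*,\ell_p)$ has property $(D_p)$.
\end{enumerate}
\end{thm}

By Remark \ref{FinDim}, when $p=1$ the lattice $\ell_1$ in (3) cannot be replaced by a finite-dimensional one. Before proving these theorems, we list some concrete cases and a James type consequence.

\begin{cor}
\begin{enumerate}
\item For every Banach space $E$, every compact Hausdorff space $K$ and every two-dimensional Banach lattice $Y$, the pair $(E,C(K,Y))$ has property $(D_1)$. It has property $(D_p)$ if $Y$ is $r$-convex for some $r>p$.
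\item Let $X=L_r(\nu)$ with $p\le r<\infty$. Then $(E,X)$ has property $(D_p)$ for every $E$ if and only if $\dim X\le1$, or $\dim X=2$ and either $p=1$ or $r>p$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem \ref{Main} with Example \ref{Examples}, noting that $\ell_p^2$ contains an $\ell_p$-arc.
\end{proof}

The next statement needs no condition on the target, although property $(D_p)$ may fail.

\begin{cor}
Let $X\ne\{0\}$ be a $p$-convex Banach lattice. Every lattice homomorphism from $\F[E]$ into $X$ attains its norm if and only if every operator from $E$ into $X$ attains its norm.
\end{cor}

\begin{proof}
Every such homomorphism is of the form $\hat T$, which proves the ``if'' part. Conversely, suppose that every $\hat T$ attains its norm. Consider the operators with values in a fixed one-dimensional sublattice. By the scalar case of Theorem \ref{Targets}, which is Ma's theorem, every functional on $E$ attains its norm. Thus $E$ is reflexive by James' theorem, and Theorem \ref{Domains} applies.
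\end{proof}

Both obstructions in Theorem \ref{Main} will be handled by the same renorming. We give $\{1,2,3,4\}$ the uniform probability and write $\|\cdot\|_{p'}$ for the corresponding $L_{p'}$-norm on $\R^4$. A \emph{configuration} in $X$ consists of pairwise disjoint $a_1,\dots,a_n\in X_+$ with $\|a_1+\dots+a_n\|=1$, vectors $w_1,\dots,w_4\in S_X$ in their span, and $c,\sigma_1,\dots,\sigma_n\in\R^4$, such that
\begin{enumerate}
\item[(C1)] $\|w_j\pm w_k\|<2$ whenever $j\ne k$;
\item[(C2)] $\|\sigma_i\|_{p'}\le1$ and $\frac14\sum_j\sigma_i(j)w_j=a_i$ for every $i$;
\item[(C3)] $c_j\ne0$ for every $j$, and $\sum_j\sigma_i(j)c_j=0$ for every $i$.
\end{enumerate}

\begin{lem}\label{Renorm}
Suppose that a configuration is given in a $p$-convex Banach lattice $X$. Let $E$ be nonreflexive, let $T\colon E\to X$ be a finite-rank operator with $\|T\|<1$, and let $u_j\in E$ satisfy $Tu_j=w_j$. Put $M=\max_j(\|u_j\|+|c_j|)$. Then there is a norm $\tn{\cdot}$ on $E$ with
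\[
\tn{x}\le\|x\|\le M\tn{x}\qquad(x\in E),
\]
for which $T$ does not attain its norm, while $\hat T$ attains its norm at an element of the form $\bigvee_{i=1}^n|\delta_{x_i}|$.
\end{lem}

\begin{proof}
The space $Z=\ker T$ has finite codimension, so it is not reflexive. By James' theorem, some $\psi\in S_{Z^*}$ does not attain its norm. Define
\[
\tn{x}=\inf\Big\{\|x_0\|+\sum_{j=1}^4\|z_j\|:\ x=x_0+\sum_{j=1}^4\big(\psi(z_j)u_j+c_jz_j\big)\Big\},
\]
where $x_0\in E$ and $z_j\in Z$. This is a seminorm. As $M>1$, it satisfies the stated inequalities. For any such representation of $x$,
\begin{equation}\label{cost}
\|Tx\|=\Big\|Tx_0+\sum_j\psi(z_j)w_j\Big\|\le\|T\|\|x_0\|+\sum_j|\psi(z_j)|,
\end{equation}
where $\|T\|<1$ is the original norm of $T$. In particular $\|Tx\|\le\tn{x}$.

\medskip\noindent
\textbf{Step 1}: There is no $x$ with $\|Tx\|=\tn{x}=1$.

\medskip
Suppose that there is one. Take representations $(x_0^m,z_1^m,\dots,z_4^m)$ of $x$ with $\|x_0^m\|+\sum_j\|z_j^m\|\to1$. Passing to a subsequence, we may assume that $\psi(z_j^m)\to t_j$ for each $j$. By \eqref{cost},
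\[
x_0^m\to0,\qquad\|z_j^m\|\to|t_j|,\qquad\sum_j|t_j|=1,\qquad Tx=\sum_jt_jw_j .
\]
If $j\ne k$ and $t_jt_k\ne0$, then (C1) gives $\|t_jw_j+t_kw_k\|<|t_j|+|t_k|$, and so $\|Tx\|<1$. Hence $|t_k|=1$ for one index $k$, and $z_j^m\to0$ for $j\ne k$. It follows that $c_kz_k^m\to x-t_ku_k$ in norm. Since $c_k\ne0$, the sequence $(z_k^m)_m$ converges to some $z\in S_Z$ with $|\psi(z)|=1$. This contradicts the choice of $\psi$.

\medskip\noindent
\textbf{Step 2}: The extension $\hat T$ has norm one and attains it.

\medskip
From now on $E$ carries the new norm. Choose $\xi\in Z^{**}\subseteq E^{**}$ with $\xi(\psi)=1$ which is the $w^*$-limit of a net $(z_\gamma)$ in the original unit ball of $Z$. Since $\tn{\psi(z_\gamma)u_j+c_jz_\gamma}\le1$, the vectors $\zeta_j=u_j+c_j\xi$ belong to $B_{E^{**}}$. By (C3),
\[
x_i:=\frac14\sum_j\sigma_i(j)\zeta_j=\frac14\sum_j\sigma_i(j)u_j\in E,
\]
and $Tx_i=a_i$ by (C2). Put $f=\bigvee_i|\delta_{x_i}|$. As in the proof of \cite[Proposition 5.4]{Ma}, we estimate this supremum by H\"older's inequality:
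\[
f(x^*)^p\le\frac14\sum_j|\zeta_j(x^*)|^p\qquad(x^*\in E^*).
\]
Thus $\|f\|\le1$. On the other hand, $\hat Tf=\bigvee_ia_i=\sum_ia_i$ has norm one. So $\|T\|=\|\hat T\|=1$ for the new norm. Together with Step 1, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The implication (2)$\Rightarrow$(1) follows from Theorems \ref{Targets} and \ref{Domains}. Suppose that (2) fails. It is enough to find a configuration in $X$ with $n\le3$. Indeed, $E$ is infinite-dimensional, so some operator of norm less than one maps $E$ onto the span of the $a_i$, and Lemma \ref{Renorm} applies.

\medskip\noindent
\textbf{Case 1}: $X$ is not median-stable.

\medskip
By Theorem \ref{Structure}, there are pairwise disjoint $a_1,a_2,a_3\in X_+$ whose sum has norm one, while the sum of any two of them has norm less than one. Put
\[
\sigma_1=(1,1,-1,-1),\qquad\sigma_2=(1,-1,1,-1),\qquad\sigma_3=(1,-1,-1,1),
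\]
$c=(1,1,1,1)$, and $w_j=\sum_i\sigma_i(j)a_i\in S_X$. Conditions (C2) and (C3) follow from orthogonality. For $j\ne k$ we have $\sigma_i(j)=\sigma_i(k)$ for exactly one $i$. So $\frac12|w_j+w_k|$ is one of the $a_i$, and $\frac12|w_j-w_k|$ is the sum of the other two. This gives (C1).

\medskip\noindent
\textbf{Case 2}: $p>1$ and $X$ contains an $\ell_p$-arc.

\medskip
Let $a$, $b$ and $O$ be as in the definition. Then $a,b\ne0$, and we may assume that $O$ is a cone. Choose distinct $(s_1,t_1),(s_2,t_2)\in O$ with $s_j^p+t_j^p=1$, so close to each other that $(\alpha,\beta)\in O$, where
\[
\alpha^p=\frac{s_1^p+s_2^p}{2},\qquad\beta^p=\frac{t_1^p+t_2^p}{2}.
\]
Put $a_1=\alpha a$ and $a_2=\beta b$, so that $\|a_1+a_2\|=1$. Define
\begin{align*}
(w_1,\dots,w_4)&=(s_1a+t_1b,\ s_1a-t_1b,\ s_2a+t_2b,\ s_2a-t_2b),\\
\sigma_1&=\alpha^{1-p}\,(s_1^{p-1},\ s_1^{p-1},\ s_2^{p-1},\ s_2^{p-1}),\\
\sigma_2&=\beta^{1-p}\,(t_1^{p-1},\ -t_1^{p-1},\ t_2^{p-1},\ -t_2^{p-1}),\\
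c&=(s_2^{p-1},\ s_2^{p-1},\ -s_1^{p-1},\ -s_1^{p-1}).
\end{align*}
The $w_j$ are unit vectors. Conditions (C2) and (C3) follow by substitution, using $(p-1)p'=p$. The eight vectors $\pm w_j$ are distinct. If $\|w_j\pm w_k\|=2$ for some $j\ne k$, then $S_X$ would contain a nondegenerate segment starting at $w_j$ and lying in the span of $a$ and $b$. But near $w_j$ the norm of $sa+tb$ equals $(|s|^p+|t|^p)^{1/p}$, and $\ell_p^2$ is strictly convex. So (C1) holds.
\end{proof}

For many targets, an arbitrarily small change of the norm is enough.

\begin{prop}
Let $X$ be a $p$-convex Banach lattice with strictly monotone norm and $\dim X\ge3$. For every nonreflexive $E$ and every $\varepsilon>0$, there is a $(1+\varepsilon)$-equivalent norm on $E$ for which $(E,X)$ fails property $(D_p)$.
\end{prop}

\begin{proof}
Take pairwise disjoint $b_1,b_2,b_3\in S_X\cap X_+$ and, by Auerbach's lemma, a biorthogonal system $(e_i,e_i^*)_{i=1}^3$ in $S_E\times S_{E^*}$. For $0<\eta<1/3$ put
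\[
Tx=(1-3\eta)e_1^*(x)b_1+\eta e_2^*(x)b_2+\eta e_3^*(x)b_3,
\]
so that $\|T\|<1$. Let $N=\|T(e_1+\eta e_2+\eta e_3)\|\ge1-3\eta$, and set $v_1=e_1/N$, $v_2=\eta e_2/N$, $v_3=\eta e_3/N$. By strict monotonicity, the vectors $a_i=Tv_i$ are as in Case 1 above. Use that configuration with $c_j=\eta$, and take $u_j=\sum_i\sigma_i(j)v_i$. In Lemma \ref{Renorm} we then have $M\le\eta+(1+2\eta)/(1-3\eta)$, which tends to one as $\eta\to0$.
\end{proof}

Property $(D_p)$ also fails for classical spaces with their usual norms. The first example will be used in the proof of Theorem \ref{MainDual}. For $p>1$, a counterexample on $L_1[0,1]$ is already provided by \cite[Proposition 5.4]{Ma}; the one below covers $p=1$ as well.

\begin{example}\label{L1}
Let $(I_n)_{n\ge2}$ enumerate the dyadic subintervals of $[0,1]$ of length at most $1/4$. Put $h_1=\mathbf 1$ and $h_n=\mathbf 1-2\chi_{I_n}$, and define
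\[
T_0\colon L_1[0,1]\to\ell_p,\qquad T_0x=\Big(2^{-n/p}\int_0^1xh_n\Big)_{n\ge1}.
\]
Clearly $\|T_0\|\le1$. If $\|T_0x\|=\|x\|=1$, then each $xh_n$ has constant sign almost everywhere. So we may assume $x\ge0$, and then $\int_{I_n}x\in\{0,1\}$ for every $n\ge2$. This contradicts the absolute continuity of the integral. Thus $\|T_0x\|<1$ on the unit ball.

Let $m_n=\int h_n\in[1/2,1]$, so that $m_n\to1$, and put
\[
f_N=\bigvee_{n=1}^N\big(|\delta_{h_n}|\wedge m_n^{-1}|\delta_{\mathbf 1}|\big).
\]
Since $f_N\ge|\delta_{\mathbf 1}|$, for $N'>N$ we have
\[
0\le f_{N'}-f_N\le\sup_{n>N}(m_n^{-1}-1)\,|\delta_{\mathbf 1}|.
\]
So $(f_N)$ converges to some $f\in\F[L_1]$. We have $0\le f(y)\le\|y\|_1\le\|y\|_p$ for $y\in L_\infty$. A family $(y_k)$ admissible in \eqref{norm} satisfies $\sum_k|y_k|^p\le1$ almost everywhere, by Lebesgue's differentiation theorem. Hence $\|f\|\le1$. Finally $f(h_n)=1$ for every $n$, so $\|\hat T_0f\|=1$ by \eqref{eval}. Therefore $\|T_0\|=1$ and $(L_1[0,1],\ell_p)$ fails $(D_p)$.
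\end{example}

The spaces $\ell_1(A)$ and the isometric preduals of $\ell_1$ play the same role in \cite[Theorem 5.1]{DMRR}. For operators they behave differently: $\ell_1(A)$ is covered by Theorem \ref{Domains}, whereas $(c_0,\ell_p)$ fails $(D_p)$.

\begin{example}
For $k\ge3$ and $\varepsilon\in\{-1,1\}^2$ let $x_{k,\varepsilon}^*=e_1^*+\varepsilon_1e_2^*+\varepsilon_2e_k^*/k$. Define $T\colon c_0\to\ell_p$ by $Tx=(2^{-k}x^*_{k,\varepsilon}(x))_{k,\varepsilon}$. Let $(r_j)$ be independent random signs, and put
\[
g(x^*)=\Big\|\sum_{j\in\{1,2\}}r_jx^*(e_j)\Big\|_p,\qquad g_k(x^*)=\Big\|\sum_{j\in\{1,2,k\}}r_jx^*(e_j)\Big\|_p .
\]
These functions belong to $\F[c_0]$, and $g\le g_k$. The numbers $\beta=g(x^*_{k,\varepsilon})$ and $\beta_k=g_k(x^*_{k,\varepsilon})$ do not depend on $\varepsilon$, and $\beta_k\to\beta$.

The sum $\sum_\varepsilon|x^*_{k,\varepsilon}(x)|^p$ is even and convex in each coordinate of $x$. For $x\in B_{c_0}$ and $t=x(k)/k$, it is therefore at most $|2+t|^p+|2-t|^p+2|t|^p$. This is at most $4\beta_k^p$, with strict inequality when $|x(k)|<1$. So, on $B_{c_0}$,
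\[
\|Tx\|^p<L:=\sum_{k\ge3}2^{-kp}\cdot4\beta_k^p .
\]
As in Example \ref{L1}, the finite suprema of the functions $g_k\wedge(\beta_k/\beta)g$ converge to some $f\in\F[c_0]$. We have $0\le f(x^*)\le\|\sum_jr_jx^*(e_j)\|_p$, which is an inequality of the form \eqref{dom}. Hence $\|f\|\le1$. Since $f(x^*_{k,\varepsilon})\ge\beta_k$, we get $\|\hat Tf\|^p\ge L$. Thus $\hat T$ attains its norm and $T$ does not.
\end{example}

\begin{proof}[Proof of Theorem \ref{MainDual}]
Theorem \ref{Domains}(a) gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Suppose that $F$ contains a copy of $\ell_1$. Map this copy onto $C[0,1]$, and use the injectivity of $L_\infty=L_\infty[0,1]$ to extend the map to an operator $R\colon F\to L_\infty$. By the open mapping theorem, there is $C>0$ with $B_{C[0,1]}\subseteq R(CB_F)$.

For $\lambda\in L_\infty^*$, the restriction of $\lambda$ to $C[0,1]$ is a measure. Let $A\lambda\in L_1=L_1[0,1]$ be the density of its absolutely continuous part. The map $A$ is linear, it is the identity on $L_1$, and
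\[
\|A\lambda\|_1\le\big\|\lambda|_{C[0,1]}\big\|\le\min\{\|\lambda\|,\,C\|R^*\lambda\|\}.
\]
Let $h_n$, $T_0$ and $f$ be as in Example \ref{L1}. By the Hahn--Banach theorem, there are $y_n\in F^{**}$ with $\|y_n\|\le C$ and $y_n(R^*\lambda)=\int h_n\,A\lambda$ for all $\lambda$. Define $T\colon F^*\to\ell_p$ by $Tx=(2^{-n/p}y_n(x))_n$. Then $\|T\|\le C$ and $TR^*=T_0A$.

Consider the equivalent norm $\tn{u}=\max\{\|Ru\|_\infty,\|u\|/(2C)\}$ on $F$, and let $E$ be $F^*$ with the dual norm. By the bipolar theorem, $B_E$ is the convex hull of the two $w^*$-compact convex sets $R^*(B_{L_\infty^*})$ and $(2C)^{-1}B_{F^*}$. On the first set $\|Tx\|<1$, by Example \ref{L1}. On the second, $\|Tx\|\le1/2$. So $\|Tx\|<1$ for all $x\in B_E$.

On the other hand, $S=R^*|_{L_1}\colon L_1\to E$ is a contraction and $TS=T_0$. By \eqref{functor}, $\|\bar Sf\|\le1$ and $\|\hat T\bar Sf\|=\|\hat T_0f\|=1$. Thus $\hat T$ attains its norm, which equals one, and $T$ does not. So (3) fails.
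\end{proof}

\bigskip

To sum up, Theorem \ref{Main} describes all the targets for which property $(D_p)$ holds for every domain, and Theorems \ref{Main} and \ref{MainDual} describe the domains for which it holds under every equivalent norm and under every equivalent dual norm, respectively. We do not know an isometric description of the spaces $E$ which, in one given norm, have $(D_p)$ for every target. Neither hypothesis of Theorem \ref{Domains}(b) suffices alone, as $L_1[0,1]$ and suitable renormings of $\ell_1$ show. The Radon--Nikod\'ym property is not necessary either: Theorem \ref{Domains}(a) applies to the dual of the James tree space \cite{LS}, which fails it.

\end{document}
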